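\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorems \ref{count} and \ref{indep}}
\newtheorem*{thmC}{Theorem \ref{realize}}
\newtheorem*{corD}{Corollary \ref{bumby}}

\newcommand{\K}{\mathbf{K}_S}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}

\title{The full stability spectrum of acts with embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
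\subjclass[2020]{Primary: 03C60, 20M30. Secondary: 03C45, 03C48, 03E35}

\begin{document}

\begin{abstract}
We determine, for every monoid $S$, all the infinite cardinals in which the class of $S$-acts with embeddings is stable. The answer depends only on the number of left congruences of $S$ and on the number of generators of its left ideals. We identify the spectra that occur outside the superstable case. We also give a formula for the maximal number of Galois types, and show that its unrestricted version is independent of ZFC.

As an application, we prove that Bumby's theorem holds for injective $S$-acts exactly when $S$ is a group. These results answer the questions of Mazari-Armida and Rosick\'y on this class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about an abstract elementary class (AEC) is to find its stability spectrum, that is, the cardinals $\lambda$ such that there are at most $\lambda$ Galois types over each model of cardinality $\lambda$. For a class of algebraic origin, one would like to read the spectrum off algebraic invariants. This paper does so for the class $\K$ of left acts over a monoid $S$ with embeddings.

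The study of $\K$ as an AEC was begun by Mazari-Armida and Rosick\'y \cite{MR}. Let $\gamma(S)$ be the least infinite cardinal such that each left ideal of $S$ has a generating set of smaller cardinality. They proved that, \emph{for $\lambda\geq 2^{|S|+\aleph_0}$}, the class $\K$ is stable in $\lambda$ if and only if $\lambda^{<\gamma(S)}=\lambda$ \cite[3.1]{MR}. They asked whether the threshold can be lowered to $(|S|+\aleph_0)^+$, and they asked for an algebraic proof of the forward direction, which they derived from the stability theory of tame AECs \cite[3.29]{MR}.

We remove the threshold altogether. The additional invariant is the number $c(S)$ of left congruences of $S$.

\begin{thmA}
Let $S$ be a monoid and $\lambda$ any infinite cardinal. Then $\K$ is stable in $\lambda$ if and only if $c(S)\leq\lambda$ and $\lambda^{<\gamma(S)}=\lambda$.
\end{thmA}

The proof is algebraic, and it does not assume $\lambda\geq|S|$. It follows that the threshold $(|S|+\aleph_0)^+$ works for all monoids if and only if the generalized continuum hypothesis (GCH) holds (Corollary \ref{gch}).

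The theorem suggests a stronger statement. Let $g_S(\lambda)$ be the supremum of the numbers of Galois types over acts of cardinality $\lambda$; this is the analogue of Keisler's stability function \cite{Kei}. One expects that $g_S(\lambda)=c(S)+\lambda^{<\gamma(S)}$.

\begin{thmB}
Let $\lambda\geq|S|+\aleph_0$. If $2^{<\kappa}\leq\lambda$ for all $\kappa<\gamma(S)$, then
\[ g_S(\lambda)=c(S)+\lambda^{<\gamma(S)}. \]
This applies if $S$ is countable, if $\lambda\geq2^{|S|}$, or if GCH holds. The assertion that the formula holds for all $S$ and all $\lambda\geq|S|+\aleph_0$ is independent of ZFC.
\end{thmB}

The difficulty in the independence result is to find monoids with long ascending chains of left ideals but few left congruences. We build them from cyclically ordered free groups. The same monoids give a converse to Theorem \ref{main}. Recall that $\K$ is superstable exactly when $S$ is weakly left noetherian, i.e., when $\gamma(S)=\aleph_0$ \cite[4.8]{MR}.

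\begin{thmC}
The stability spectra of the classes $\K$, for $S$ not weakly left noetherian, are exactly the classes $\{\lambda\geq\mu:\lambda^{<\kappa}=\lambda\}$ with $\mu$ infinite and $\kappa$ regular and uncountable.
\end{thmC}

We then turn to limit models and injective acts. Bumby \cite{Bum} showed that injective modules which embed into each other are isomorphic. It is asked in \cite[4.2]{MR} whether this holds for acts and, if not, for which monoids it does. It is noted there that it holds for groups.

\begin{corD}
Any two mutually embeddable injective $S$-acts are isomorphic if and only if $S$ is a group.
\end{corD}

In fact, if $S$ is not a group, we obtain in every stability cardinal $\aleph_\alpha$ a family of $2^{|\alpha|+\aleph_0}$ mutually embeddable, pairwise non-isomorphic injective acts. This number is optimal.

Besides \cite{MR}, the closest earlier work is first-order. For coherent $S$, the theory of $S$-acts has a model companion, whose stability and superstability were studied by Ivanov \cite{Iva} and by Fountain and Gould \cite{FG}. The description of types by ideals, congruences and homomorphisms in Lemma \ref{types} is an adaptation of the one in \cite{FG}, where it is also used to study total transcendence; see also \cite{Gou}. The shape of Theorem \ref{main} and the use of trees to produce types come from Shelah's first-order spectrum theorem \cite[Chapter III]{Sh}. For the different class of acts with pure embeddings, Feigert, Herden and Mazari-Armida \cite{FHM} have recently described the spectrum under set-theoretic assumptions.

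Section 2 contains the background and a counting lemma for monoids. Section 3 deals with the stability spectrum and the number of types. Section 4 treats limit models and Bumby's theorem; it uses nothing from Section 3 except Theorem \ref{main}.

\section{Preliminaries and basic results}

Our general references are \cite{KKM} for acts and \cite{Bal} for AECs. We write $\lambda^{<\gamma}$ for $\sup\{\lambda^\kappa:\kappa<\gamma\}$.

\subsection{Acts}
Throughout, $S$ is a monoid. Acts and ideals are left acts and left ideals, and they may be empty. We write $A\leq B$ if $A$ is a subact of $B$. A \emph{left congruence} is an equivalence relation on $S$ preserved by left multiplication. For an element $a$ of an act, $\ann(a)=\{(s,t):sa=ta\}$ is a left congruence. A \emph{fixed point} is an element $z$ with $Sz=\{z\}$.

Given $B\leq C$ and a homomorphism $f:B\to A$, we can \emph{glue $C$ to $A$ along $f$}. The result is the pushout $A\sqcup(C\setminus B)$, in which a product that falls into $B$ is replaced by its image under $f$. It contains $A$ as a subact, and $f$ extends to a homomorphism from $C$ into it.

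The cardinals $c(S)$ and $\gamma(S)$ were defined in the introduction. Let $\gamma_r(S)$ be the least regular cardinal $\geq\gamma(S)$.

\begin{remark}\label{gamma}
We use the following observations repeatedly.
\begin{enumerate}
\item If $\kappa<\gamma(S)$ is infinite, then some ideal is not generated by fewer than $\kappa$ elements. Inside it we can choose $(a_\alpha)_{\alpha<\kappa}$ with $a_\alpha\notin\bigcup_{\beta<\alpha}Sa_\beta$. In particular, $\kappa\leq|S|$.
\item A subact $B$ of a cyclic act $Sa$ is an image of the ideal $\{s:sa\in B\}$. So it is generated by fewer than $\gamma(S)$ elements.
\item For infinite $\lambda$, the least $\kappa$ with $\lambda^\kappa>\lambda$ is regular and at most $\cf\lambda$. Hence $\lambda^{<\gamma(S)}=\lambda$ is equivalent to $\lambda^{<\gamma_r(S)}=\lambda$, and it implies $\gamma(S)\leq\cf\lambda$.
\end{enumerate}
\end{remark}

The next lemma is the reason that $|S|$ does not appear in the main theorem.

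\begin{lemma}\label{size}
Both $|S|$ and the number of ideals of $S$ are at most $c(S)+\aleph_0$.
\end{lemma}
\begin{proof}
Let $\mu=c(S)+\aleph_0$. An ideal with at least two elements is determined by the left congruence which collapses it and nothing else. If $\{z_0\}$ is an ideal, then every other one-element ideal $\{z\}$ is determined by the ideal $\{z_0,z\}$. So there are at most $\mu$ ideals.

The map $a\mapsto(Sa,\ann(a))$ on $S$ therefore takes at most $\mu$ values, and it is enough to bound its fibers. Fix $a\in S$ and let $\Gamma$ be the automorphism group of the act $Sa$. If $b$ is in the fiber of $a$, then $sa\mapsto sb$ belongs to $\Gamma$. So the fiber has at most $|\Gamma|$ elements.

For a subgroup $H$ of $\Gamma$, the relation
\[ \rho_H=\{(s,t): ta=\varphi(sa)\text{ for some }\varphi\in H\} \]
is a left congruence. It determines the orbit $\{\varphi(a):\varphi\in H\}=\{ta:(1,t)\in\rho_H\}$. This orbit determines $H$, since an automorphism of $Sa$ is determined by its value at $a$. Thus $\Gamma$ has at most $\mu$ subgroups. As $\Gamma$ is the union of its cyclic subgroups, $|\Gamma|\leq\mu$.
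\end{proof}

An act $Q$ is \emph{injective} if, whenever $B\leq C$, each homomorphism $B\to Q$ extends to $C$. An extension $A\leq A'$ is \emph{essential} if every homomorphism on $A'$ which is one-to-one on $A$ is one-to-one.

\begin{fact}\label{inj}\
\begin{enumerate}
\item (Skornjakov; see \cite[III.1.8]{KKM}, \cite[Appendix A]{MR}.) To verify injectivity, it suffices to consider $B\leq C$ with $C$ cyclic and $B$ possibly empty.
\item (Berthiaume \cite{Ber}.) Every non-empty act $A$ has an injective essential extension $E(A)$. It embeds over $A$ into every injective extension of $A$.
\end{enumerate}
\end{fact}

\subsection{Abstract elementary classes}
The class $\K$ is an AEC with amalgamation, joint embedding, no maximal models and L\"owenheim--Skolem number $|S|+\aleph_0$ \cite[2.4]{MR}. We write $\gS(A)$ for the set of Galois types over $A$ of elements of extensions of $A$. The following description can serve as their definition.

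\begin{fact}[{\cite[2.8]{MR}}]\label{gtp}
Elements $b,b'$ of two extensions of $A$ have the same Galois type over $A$ if and only if some isomorphism $A\cup Sb\to A\cup Sb'$ fixes $A$ pointwise and sends $b$ to $b'$.
\end{fact}

\begin{defin}
For an infinite cardinal $\lambda$, let $g_S(\lambda)=\sup\{|\gS(A)|:|A|=\lambda\}$. We say that $\K$ is \emph{stable in $\lambda$} if $g_S(\lambda)\leq\lambda$. The class of such $\lambda$ is the \emph{stability spectrum}.
\end{defin}

It is customary to require $\lambda\geq|S|+\aleph_0$ here. We do not, since there are acts with trivial action in every cardinality.

Let $\lambda\geq|S|+\aleph_0$ and let $A\leq B$ both have cardinality $\lambda$. Then $B$ is \emph{universal over $A$} if every extension of $A$ of cardinality $\lambda$ embeds into $B$ over $A$. For a limit ordinal $\delta<\lambda^+$, a \emph{$(\lambda,\delta)$-limit model} over $M_0$ is the union of an increasing continuous chain $(M_i)_{i<\delta}$ of acts of cardinality $\lambda$ with each $M_{i+1}$ universal over $M_i$. A \emph{$\lambda$-limit model} is such a union for some $\delta$ and $M_0$.

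\begin{fact}[{see \cite[\S2.2]{MR}, \cite{BM}}]\label{limit}
Let $\lambda\geq|S|+\aleph_0$. If there is a $\lambda$-limit model, then $\K$ is stable in $\lambda$. If $\K$ is stable in $\lambda$, then $(\lambda,\delta)$-limit models exist over every act of cardinality $\lambda$ for every limit $\delta<\lambda^+$, and their isomorphism type depends only on $\lambda$ and $\cf\delta$.
\end{fact}

\section{Stability spectrum}

Our first goal is the following result.

\begin{theorem}\label{main}
Let $S$ be a monoid and $\lambda$ any infinite cardinal. Then $\K$ is stable in $\lambda$ if and only if $c(S)\leq\lambda$ and $\lambda^{<\gamma(S)}=\lambda$.
\end{theorem}

\subsection{The stability cardinals}
For an act $A$, put $h(A)=\sum_I|\Hom(I,A)|$, where $I$ ranges over the ideals of $S$. Taking $I=S$ shows that $h(A)\geq|A|$. Clearly $h(A)\leq h(B)$ if $A\leq B$.

\begin{lemma}\label{types}
If $A$ has infinite cardinality $\lambda$, then
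\[ |\gS(A)|=c(S)+h(A)\leq c(S)+\lambda^{<\gamma(S)}. \]
\end{lemma}
\begin{proof}
For $b$ in an extension of $A$, let $f_b$ be the homomorphism $s\mapsto sb$ from the ideal $\{s:sb\in A\}$ to $A$. By Fact \ref{gtp}, the type of $b$ determines the pair $(\ann(b),f_b)$. Conversely, suppose $b$ and $b'$ give the same pair. Then $sb\mapsto sb'$ is an isomorphism $Sb\to Sb'$ which fixes $Sb\cap A$ pointwise and maps $Sb\setminus A$ onto $Sb'\setminus A$. So $b$ and $b'$ have the same type. Hence $|\gS(A)|\leq c(S)\cdot h(A)$.

Every left congruence $\rho$ equals $\ann(b)$ for the class $b$ of $1$ in $A\sqcup S/\rho$. Every homomorphism $f:I\to A$ equals $f_b$, where $b$ is the image of $1$ after gluing $S$ to $A$ along $f$. So $|\gS(A)|\geq\max\{c(S),h(A)\}$. Since $h(A)$ is infinite, the equality follows.

A homomorphism is determined on a generating set, so $|\Hom(I,A)|\leq\lambda^{<\gamma(S)}$ for each $I$. Lemma \ref{size} now gives the inequality.
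\end{proof}

Let $\kappa$ be an infinite cardinal and $\F$ a set of functions with domain $\kappa$. Call $\F$ \emph{$\lambda$-thin} if $\{\eta\rest\alpha:\eta\in\F,\ \alpha<\kappa\}$ has at most $\lambda$ elements.

\begin{lemma}\label{tree}
Let $\lambda\geq|S|+\aleph_0$, let $\kappa<\gamma(S)$ be infinite, and let $\F$ be a $\lambda$-thin set of functions with domain $\kappa$. Then there is an act $A$ with $|A|=\lambda$ and $h(A)\geq|\F|$.
\end{lemma}
\begin{proof}
Take $(a_\alpha)_{\alpha<\kappa}$ as in Remark \ref{gamma}(1), and let $I=\bigcup_{\alpha<\kappa}Sa_\alpha$. For $s\in I$, let $r(s)$ be the least $\alpha$ with $s\in Sa_\alpha$. Then $r(a_\alpha)=\alpha$, and $r(ts)\leq r(s)$ for all $t\in S$. Therefore
\[ A_0=\{(s,\eta\rest r(s)):s\in I,\ \eta\in\F\},\qquad t\cdot(s,\sigma)=(ts,\sigma\rest r(ts)), \]
is an act, and $|A_0|\leq\lambda$.

For $\eta\in\F$, the map $f_\eta(s)=(s,\eta\rest r(s))$ is a homomorphism $I\to A_0$. Since $f_\eta(a_\alpha)=(a_\alpha,\eta\rest\alpha)$ for all $\alpha<\kappa$, these homomorphisms are distinct. Obtain $A$ by adding $\lambda$ fixed points to $A_0$.
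\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The backward direction is immediate from Lemma \ref{types}.

Assume $\K$ is stable in $\lambda$. Lemma \ref{types} gives $c(S)\leq\lambda$, and so $|S|\leq\lambda$ by Lemma \ref{size}. Let $\kappa\leq\lambda$ be least with $\lambda^\kappa>\lambda$. By minimality, the set of all functions $\kappa\to\lambda$ is $\lambda$-thin. If $\kappa<\gamma(S)$, then Lemmas \ref{tree} and \ref{types} give an act of cardinality $\lambda$ with at least $\lambda^\kappa$ types over it, contradicting stability. Thus $\kappa\geq\gamma(S)$, that is, $\lambda^{<\gamma(S)}=\lambda$.
\end{proof}

This proof answers \cite[3.29(2)]{MR}. The next result answers \cite[3.29(1)]{MR}.

\begin{cor}\label{gch}
For an infinite cardinal $\nu$, the following are equivalent.
\begin{enumerate}
\item For all monoids $S$ of cardinality $\nu$ and all $\lambda\geq\nu^+$, the class $\K$ is stable in $\lambda$ if and only if $\lambda^{<\gamma(S)}=\lambda$.
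\item $2^\nu=\nu^+$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $c(S)\leq2^\nu$, (2) implies (1). For the converse, let $S$ be the direct sum of $\nu$ copies of the group $\mathbb Z/2\mathbb Z$. Then $\gamma(S)=\aleph_0$, and $c(S)=2^\nu$ is the number of subgroups. So the spectrum is $\{\lambda:\lambda\geq2^\nu\}$, and (1) puts $\nu^+$ in it.
\end{proof}

\subsection{The number of types}
We now show that the bound of Lemma \ref{types} is attained under a mild hypothesis.

\begin{theorem}\label{count}
Let $\lambda\geq|S|+\aleph_0$ and assume $2^{<\kappa}\leq\lambda$ for all $\kappa<\gamma(S)$. Then there is an act $A$ of cardinality $\lambda$ such that
\[ |\gS(A)|=g_S(\lambda)=c(S)+\lambda^{<\gamma(S)}. \]
\end{theorem}
\begin{proof}
It suffices to find, for each $\kappa<\gamma(S)$, an act $A_\kappa$ of cardinality $\lambda$ with $h(A_\kappa)\geq\lambda^\kappa$. Indeed, there are at most $\lambda$ such $\kappa$, so the disjoint union of the $A_\kappa$ is as required by Lemma \ref{types}. We may assume $\lambda^\kappa>\lambda$, so $\kappa$ is infinite.

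If $2^\kappa>\lambda$, then $\lambda^\kappa=2^\kappa$. The set of functions $\kappa\to2$ is $\lambda$-thin by hypothesis, and Lemma \ref{tree} applies.

Suppose $2^\kappa\leq\lambda$, and let $\mu\leq\lambda$ be least with $\mu^\kappa>\lambda$. Then $\mu^\kappa=\lambda^\kappa$. For $\nu<\mu$ we have $(\nu^\kappa)^\kappa=\nu^\kappa\leq\lambda$, and hence $\nu^\kappa<\mu$. In particular $\kappa<\mu$. As $\mu^\kappa>\mu$, the standard computation of powers \cite[5.20]{Jech} shows that $\theta=\cf\mu$ satisfies $\theta\leq\kappa$ and $\mu^\kappa=\mu^\theta$.

Choose an increasing sequence $(\mu_i)_{i<\theta}$ of infinite cardinals cofinal in $\mu$, and let $\F=\prod_{i<\theta}\mu_i$. Then $|\F|=\mu^\theta=\lambda^\kappa$ by \cite[5.9]{Jech}. For $i<\theta$, the members of $\F$ have at most $\mu_i^\kappa<\mu$ restrictions to $i$. So $\F$ is $\lambda$-thin, and we apply Lemma \ref{tree} with $\theta$ in place of $\kappa$.
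\end{proof}

By Remark \ref{gamma}(1), the hypothesis on $2^{<\kappa}$ holds if $S$ is countable, if $\lambda\geq2^{|S|}$, or under GCH. For countable monoids we get the same three functions as for countable stable theories, with no assumption of coherence (compare \cite{FG}).

\begin{cor}
Let $S$ be countable and $\lambda$ infinite. Then
\[ g_S(\lambda)=\begin{cases}
\lambda&\text{if $\gamma(S)=\aleph_0$ and $c(S)\leq\aleph_0$,}\\
\lambda+2^{\aleph_0}&\text{if $\gamma(S)=\aleph_0$ and $c(S)>\aleph_0$,}\\
\lambda^{\aleph_0}&\text{if $\gamma(S)>\aleph_0$.}
\end{cases} \]
\end{cor}
\begin{proof}
The left congruences form a closed subset of $2^{S\times S}$, so $c(S)$ is countable or equal to $2^{\aleph_0}$. Also $\gamma(S)\leq\aleph_1$. Apply Theorem \ref{count}.
\end{proof}

\subsection{Monoids with few congruences}
The simplest monoid with an ascending chain of $\kappa$ ideals is $(\kappa+1,\min)$. It has $2^\kappa$ congruences, one for each partition into intervals. We show that long chains do not force this.

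\begin{lemma}\label{monoid}
Let $L$ be an infinite linear order, and let $\nu$ be the number of its initial segments. There is a monoid $S$ of cardinality $|L|$ such that:
\begin{enumerate}
\item the ideals of $S$ are linearly ordered by inclusion;
\item $c(S)\leq\nu^{\aleph_0}$;
\item if $\kappa$ is an infinite regular cardinal and $L$ has a strictly decreasing $\kappa$-sequence, then $\kappa<\gamma(S)$; the converse holds for uncountable regular $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monoid is modeled on the circle $[0,1)$ under addition, with every sum that wraps around replaced by an absorbing element. In place of the circle we use a free group, with the familiar cyclic order coming from a planar structure on its Cayley tree. Note that $|L|\leq\nu$.

\smallskip
\noindent\underline{Step 1: The order.}
Fix an involution $x\mapsto x^{-1}$ of the set $L$ without fixed points. Let $G$ be the free group of reduced words in the alphabet $L$. Let $T$ be the tree with vertex set $G$ and edges $\{v,xv\}$ for $v\in G$ and $x\in L$. Removing an edge splits $G$ into two \emph{half-trees}. For the edge $\{v,xv\}$, write $T(v,x)$ for the half-tree containing $xv$. The sets $T(v,x)$, $x\in L$, partition $G\setminus\{v\}$.

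Attach a new leaf $v^*$ to each $v\in G$. Order the edges at $v$ cyclically by listing first the edge to $v^*$, and then the edges $\{v,xv\}$ in the order of $L$. Each finite subtree can be drawn in the plane respecting these cyclic orders, and walking around it orders its leaves cyclically. The orientation of three leaves is that of the three edges leading to them from their median, so it does not depend on the finite subtree. Identifying $v$ with $v^*$, we get a cyclic order on $G$. It is invariant under right multiplication, which preserves the cyclic orders at the vertices.

Cutting the cyclic order at $v$ gives a linear order $\leq_v$ with least element $v$. Write $\leq$ for $\leq_1$; order-theoretic terms refer to $\leq$ unless stated otherwise. Write $X_{\geq a}=\{g\in X:g\geq a\}$ and $X_{<a}=X\setminus X_{\geq a}$. By construction:
\begin{enumerate}
\item[(a)] $s\leq t$ if and only if $sv\leq_v tv$;
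\item[(b)] $\leq_v$ lists first $G_{\geq v}$ and then $G_{<v}$, each in the order $\leq$;
\item[(c)] if $x<y$ in $L$, then all of $T(v,x)$ precedes all of $T(v,y)$ in $\leq_v$.
\end{enumerate}
By (c), $T(v,x)$ is convex for $\leq_v$. So by (b), every half-tree omitting $1$ is convex.

Call a proper filter $\U$ on $G$ \emph{decisive} if it contains each convex set or its complement. Given such a filter, direct each edge of $T$ towards the one of its two half-trees that is in $\U$. At most one edge leaves any vertex $v$, since the sets $T(v,x)$ are disjoint. So there is a unique maximal directed path $R_\U(v)$ starting at $v$. For adjacent vertices, one of the two paths is a tail of the other. As $T$ is connected, any two of these paths have a common tail. There are two possibilities.
\begin{enumerate}
\item[(I)] $R_\U(1)$ is infinite. Let $H_n$ be the half-tree into which its $n$-th edge points. The sets $H_n$ are convex, belong to $\U$, and have empty intersection.
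\item[(II)] $R_\U(1)$ ends at a vertex $v$. Then no $T(v,x)$ belongs to $\U$.
\end{enumerate}

\smallskip
\noindent\underline{Step 2: $G$ has at most $\nu^{\aleph_0}$ initial segments.}
For a non-empty initial segment $D$, the sets $D_{\geq a}$ with $a\in D$ generate a decisive filter $\U_D$. Put $R_D=R_{\U_D}(1)$. There are at most $|L|^{\aleph_0}$ possibilities for $R_D$. We show that each comes from at most $\nu$ segments $D$.

In case (I), given $g\in G$, choose $n$ with $g\notin H_n$. The set $H_n$ is convex and contains a non-empty final segment of $D$. So $g\in D$ if and only if $g$ lies below $H_n$. Thus $R_D$ determines $D$.

In case (II), let $D'=D_{\geq v}$ if $v\in D$, and $D'=G_{\geq v}\cup D$ otherwise. By (b), $D'$ is an initial segment for $\leq_v$, and its non-empty $\leq_v$-final segments generate $\U_D$. If $D'$ met some $T(v,x)$ without containing it, convexity would give $T(v,x)\in\U_D$. So by (c), $D'$ is the union of $\{v\}$ and the sets $T(v,x)$ for $x$ in an initial segment of $L$. This leaves at most $\nu$ possibilities for $D'$, and each arises from at most two segments $D$.

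\smallskip
\noindent\underline{Step 3: Decreasing sequences.}
By (c) with $v=1$, the inclusion $L\subseteq G$ preserves the order. So strictly decreasing sequences in $L$ are strictly decreasing in $G$.

Conversely, let $(g_\alpha)_{\alpha<\kappa}$ be strictly decreasing in $G$, with $\kappa$ regular and uncountable. Its tails generate a decisive filter closed under countable intersections. This excludes (I), so (II) holds for some $v$. After passing to a tail, the terms are all above $v$ or all below $v$, and so the sequence decreases in $\leq_v$ too. Let $g_\alpha\in T(v,x_\alpha)$. The sequence $(x_\alpha)$ is weakly decreasing by (c), and not eventually constant by (II). Since $\kappa$ is regular, it has a strictly decreasing subsequence of length $\kappa$.

\smallskip
\noindent\underline{Step 4: The monoid.}
Let $S=G\sqcup\{0\}$ with $0$ absorbing, and for $s,a\in G$ put
\[ s*a=\begin{cases}sa&\text{if }sa\geq a,\\ 0&\text{otherwise.}\end{cases} \]
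Juxtaposition continues to denote the product of $G$. The element $1$ is an identity. For $t,s,a\in G$, each of $t*(s*a)$ and $(t*s)*a$ is $tsa$ or $0$. The first is non-zero exactly when $a\leq sa\leq tsa$. By (a), the second is non-zero exactly when $sa\leq_a tsa$ and $a\leq tsa$. These conditions are equivalent by (b), so $S$ is a monoid.

For $a\in G$ we have $S*a=G_{\geq a}\cup\{0\}$. Hence the non-empty ideals are the final segments of $G$ with $0$ added, which proves (1). It also shows that an infinite regular $\kappa$ is below $\gamma(S)$ if and only if $G$ has a strictly decreasing $\kappa$-sequence. So (3) follows from Step 3.

\smallskip
\noindent\underline{Step 5: The congruences.}
Let $\rho$ be a left congruence other than $S\times S$. The class of $0$ is an ideal, so its complement $D$ is a non-empty initial segment of $G$. For $g\in G$, let
\[ D^g=\{a\in D:(a,ag)\in\rho\}. \]
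The sets $D$ and $D^g$, $g\in G$, determine $\rho$.

Let $a\in D^g$ and $b\in D_{\geq a}$, and put $s=ba^{-1}$. Then $b=s*a$ is $\rho$-equivalent to $s*(ag)$, so $s*(ag)\in D$. In particular this product is non-zero, so it equals $bg$ and $bg\geq ag$. This proves that $D^g$ is a final segment of $D$ and that $(D_{\geq a})g\subseteq D_{\geq ag}$. Applying the same argument to $ag\in D^{g^{-1}}$ gives the reverse inclusion. Hence
\[ (D_{\geq a})g=D_{\geq ag}\qquad\text{for all }a\in D^g. \]

Suppose $D^g\neq\emptyset$. The sets $D_{\geq a}$ with $a\in D^g$ generate $\U_D$. So right multiplication by $g$ sends members of $\U_D$ to members of $\U_D$, and therefore it preserves the directions of the edges of $T$. Thus $R_Dg=R_{\U_D}(g)$, and this path meets $R_D$. It follows that $g$ lies in $\{u^{-1}w:u,w\in R_D\}$, a countable set depending only on $D$.

Consequently, $\rho$ is determined by $D$ and the initial segments $D\setminus D^g$ for $g$ in this countable set. By Step 2, $c(S)\leq(\nu^{\aleph_0})^{\aleph_0}=\nu^{\aleph_0}$.
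\end{proof}

We give two applications. For an ordinal $\alpha$, let $\alpha^*$ denote $\alpha$ with the reverse order.

\begin{theorem}\label{realize}
The stability spectra of the classes $\K$, for $S$ not weakly left noetherian, are exactly the classes $\{\lambda\geq\mu:\lambda^{<\kappa}=\lambda\}$ with $\mu$ infinite and $\kappa$ regular and uncountable. Each of them is realized by a monoid $S$ whose first stability cardinal is $|S|$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and Remark \ref{gamma}(3), each such spectrum has this form, with $\mu=c(S)+\aleph_0$ and $\kappa=\gamma_r(S)$.

Conversely, let $\mu$ and $\kappa$ be given. Replacing $\mu$ by the least member of the class, we may assume $\mu^{<\kappa}=\mu$, and so $\kappa\leq\mu$. Let $L$ be the ordered sum $\mu+\sum_{\alpha<\kappa}\alpha^*$. It has $\mu$ elements and $\mu$ initial segments. A decreasing sequence meets only finitely many summands. So, for infinite regular $\theta$, there is a strictly decreasing $\theta$-sequence in $L$ exactly when $\theta<\kappa$.

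The monoid of Lemma \ref{monoid} therefore has $\gamma_r(S)=\kappa$, $|S|=\mu$ and $c(S)\leq\mu^{\aleph_0}=\mu$. As $\mu$ is uncountable, Lemma \ref{size} gives $c(S)=\mu$. Apply Theorem \ref{main}.
\end{proof}

Let $\ded\lambda$ be the supremum of the numbers of cuts in linear orders of cardinality at most $\lambda$.

\begin{fact}\label{ded}\
\begin{enumerate}
\item (See \cite[Fact 1.1]{CS}.) $\ded\lambda$ is the supremum, over regular $\kappa$ and trees with at most $\lambda$ nodes, of the number of branches of length $\kappa$. Equivalently, it is the supremum of the sizes of $\lambda$-thin sets of functions whose domain is an infinite regular $\kappa\leq\lambda$. In particular, $\lambda^{\aleph_0}\leq\ded\lambda$.
\item (Mitchell \cite{Mit}; see \cite[\S1]{CS}.) If ZFC is consistent, then so is ZFC together with $\ded\aleph_1<2^{\aleph_1}$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{indep}
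For every infinite regular $\lambda$ there is a monoid $S$ of cardinality $\lambda$ such that
\[ g_S(\lambda)=\ded\lambda\qquad\text{and}\qquad c(S)+\lambda^{<\gamma(S)}=2^\lambda. \]
Hence, if ZFC is consistent, it neither proves nor refutes that $g_S(\lambda)=c(S)+\lambda^{<\gamma(S)}$ for all monoids $S$ and all $\lambda\geq|S|+\aleph_0$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{monoid} to $L=\lambda^*$. Then $|S|=\lambda$, $\gamma(S)=\lambda^+$ and $c(S)\leq\lambda^{\aleph_0}\leq\ded\lambda$. This gives the second equality. Lemmas \ref{types} and \ref{tree}, with Fact \ref{ded}(1), give $g_S(\lambda)\geq\ded\lambda$.

For the reverse inequality, let $|A|=\lambda$ and let $I$ be an ideal. If $I$ is empty or principal, then $|\Hom(I,A)|\leq\lambda$. Otherwise, since the ideals form a chain, $I$ is the union of an increasing sequence of principal ideals, with generators $(a_\alpha)_{\alpha<\kappa}$ for some infinite regular $\kappa\leq\lambda$. A homomorphism $f:I\to A$ is determined by the sequence $(f(a_\alpha))_{\alpha<\kappa}$. The restriction of this sequence to $\alpha$ is determined by $\alpha$ and $f(a_\alpha)$. So these sequences form a $\lambda$-thin set, and $|\Hom(I,A)|\leq\ded\lambda$. By Lemmas \ref{size} and \ref{types}, $|\gS(A)|\leq\ded\lambda$.

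The formula holds under GCH by Theorem \ref{count}. By what we have just proved, it fails for $\lambda=\aleph_1$ in the model of Fact \ref{ded}(2).
\end{proof}

If $S$ is weakly left noetherian, the spectrum consists of all infinite $\lambda\geq c(S)$. Finite monoids and the groups in the proof of Corollary \ref{gch} show that it can start at $\aleph_0$ or at $2^\nu$ for any infinite $\nu$. We do not know all the possible starting points.

\begin{question}
Which infinite cardinals equal $c(S)$ for a weakly left noetherian monoid $S$?
\end{question}

\section{Limit models}

If $\K$ is stable in $\lambda$, then $|S|\leq\lambda$ and $\gamma(S)\leq\cf\lambda$, by Theorem \ref{main}, Lemma \ref{size} and Remark \ref{gamma}(3). We use these two inequalities throughout the section.

\subsection{Superstability}
By \cite[4.8]{MR}, $S$ is weakly left noetherian if and only if there is a unique $\lambda$-limit model for all large $\lambda$. We find the exact set of cardinals where uniqueness holds.

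For $\lambda>|S|+\aleph_0$, the next lemma follows from \cite[4.1, 4.5, 4.6]{MR}; see \cite{BM} for a general theorem of this kind. We give a direct proof which covers $\lambda=|S|+\aleph_0$ as well.

\begin{lemma}\label{iso}
Assume $\K$ is stable in $\lambda$. A $(\lambda,\delta)$-limit model $M$ and a $(\lambda,\delta')$-limit model $M'$ are isomorphic if and only if $\cf\delta=\cf\delta'$ or both cofinalities are at least $\gamma(S)$.
\end{lemma}
\begin{proof}
Let $(M_i)_{i<\delta}$ witness that $M$ is a limit model. Equal cofinalities are covered by Fact \ref{limit}.

Suppose both cofinalities are at least $\gamma(S)$. By a back-and-forth of length $\lambda$ starting from the empty map, and by symmetry, it suffices to prove the following: if $B\leq M$ is generated by fewer than $\lambda$ elements, then any extension $B\cup Sa$ of $B$ embeds into $M$ over $B$.

By Remark \ref{gamma}(2), $B_0=B\cap Sa$ lies in some $M_i$. Glue $\lambda$ copies of $Sa$ to $M_i$ along $B_0$, and embed the result into $M_{i+1}$ over $M_i$. This gives embeddings $e_\xi:Sa\to M$ over $B_0$, for $\xi<\lambda$, such that the sets $P_\xi=e_\xi[Sa]\setminus B_0$ are pairwise disjoint. For $b\in M$, the subact $Sb\cap\bigcup_\xi e_\xi[Sa]$ has fewer than $\gamma(S)$ generators, so $Sb$ meets fewer than $\gamma(S)$ of the $P_\xi$. Either $\gamma(S)<\lambda$, or $\gamma(S)=\lambda$ is regular. In both cases $B$ meets fewer than $\lambda$ of the $P_\xi$. If $B\cap P_\xi=\emptyset$, then $\mathrm{id}_B\cup e_\xi$ is the required embedding.

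Now suppose $\kappa=\cf\delta$ is smaller than both $\gamma(S)$ and $\cf\delta'$. We may assume $\delta=\kappa$. Take $(a_\alpha)_{\alpha<\kappa}$ as in Remark \ref{gamma}(1), and put $I_\alpha=\bigcup_{\beta<\alpha}Sa_\beta$ for $\alpha\leq\kappa$. Build an increasing continuous chain of homomorphisms $f_\alpha:I_\alpha\to M_\alpha$ with $f_{\alpha+1}(a_\alpha)\notin M_\alpha$: at successor steps, glue $I_{\alpha+1}$ to $M_\alpha$ along $f_\alpha$ and use universality. The union $I_\kappa\to M$ does not extend to $S$, because the image of an extension would lie in a single $M_\alpha$.

On the other hand, $I_\kappa$ has $\kappa<\cf\delta'$ generators. So every homomorphism $I_\kappa\to M'$ lands in one member of the chain for $M'$, and it extends to $S$ by gluing and universality. Hence $M\not\cong M'$.
\end{proof}

\begin{cor}
Let $\lambda\geq|S|+\aleph_0$. There is exactly one $\lambda$-limit model up to isomorphism if and only if $S$ is weakly left noetherian and $c(S)\leq\lambda$.
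\end{cor}
\begin{proof}
The backward direction follows from Theorem \ref{main}, Fact \ref{limit} and Lemma \ref{iso}. If there is a $\lambda$-limit model, then $\K$ is stable in $\lambda$, so $c(S)\leq\lambda$. If moreover $\gamma(S)>\aleph_0$, then $\lambda\geq\aleph_1$, and the $(\lambda,\omega)$- and $(\lambda,\omega_1)$-limit models are not isomorphic by Lemma \ref{iso}.
\end{proof}

\subsection{Algebraic results}
Limit models provide universal acts and control the size of injective envelopes.

\begin{lemma}\label{univ}
Assume $\K$ is stable in $\lambda$. There is an act $U$ of cardinality $\lambda$ into which every act of cardinality $\lambda$ embeds. Moreover, $|E(A)|=\lambda$ whenever $|A|=\lambda$.
\end{lemma}
\begin{proof}
Let $U=\bigcup_{i<\lambda}M_i$ be a $(\lambda,\lambda)$-limit model. If $|A|=\lambda$, then $M_0\sqcup A$ embeds into $M_1$, so $A$ embeds into $U$.

Let $B\leq C$ with $C$ cyclic. Since $\gamma(S)\leq\cf\lambda$, a homomorphism $B\to U$ lands in some $M_i$, and so it extends to $C$ by gluing and universality. By Fact \ref{inj}, $U$ is injective and $E(A)$ embeds into $U$.
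\end{proof}

\begin{theorem}\label{many}
Assume $S$ is not a group and $\K$ is stable in $\lambda=\aleph_\alpha$. Then there are $2^{|\alpha|+\aleph_0}$ pairwise non-isomorphic injective acts of cardinality $\lambda$, each of which embeds into all the others.
\end{theorem}
\begin{proof}
Let $J$ be the set of elements of $S$ without a left inverse. It is a proper ideal, and it is non-empty because $S$ is not a group. Given a fixed point $z$ of an act, call a subact a \emph{petal at $z$} if it has the form $Sy$ with $y\neq z$ and $Jy=\{z\}$. An element of this petal other than $z$ is $uy$ for some $u\notin J$, so it generates the petal. We will distinguish acts by counting petals, using two observations.

\smallskip
(i) Glue $S$ to an act along the constant map from $J$ to a fixed point $z$. Every new element generates the subact $(S\setminus J)\cup\{z\}$, which is a petal at $z$ and has no other fixed point. So this operation, which we call \emph{attaching a petal at $z$}, creates exactly one petal at $z$ and none at any other fixed point. The same applies when many petals are attached at once.

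(ii) An essential extension $A\leq A'$ has no new petals at a fixed point $z\in A$. Indeed, a petal $P\not\subseteq A$ at $z$ satisfies $P\cap A=\{z\}$. The quotient map collapsing $P$ to a point would then be one-to-one on $A$ but not on $A'$.

\smallskip
Let $U$ be as in Lemma \ref{univ}. Let $W$ be any set of cardinals smaller than $\lambda$, finite cardinals being allowed. There are $2^{|\alpha|+\aleph_0}$ such sets. We build an increasing continuous chain $(A_i)_{i<\lambda}$ as follows.
\begin{itemize}
\item To get $A_0$, add to $U$ a new fixed point $z_\mu$ for each $\mu\in W$, and attach $\mu$ petals at $z_\mu$.
\item To get $A_{i+1}$, attach $\lambda$ petals at each fixed point of $A_i$ other than the $z_\mu$, and take the injective envelope of the result.
\end{itemize}
By Lemma \ref{univ}, every $A_i$ has cardinality $\lambda$, and hence so does $Q_W=\bigcup_{i<\lambda}A_i$.

Since $\gamma(S)\leq\cf\lambda$, a homomorphism from a subact of a cyclic act into $Q_W$ lands in one of the injective acts $A_{i+1}$. So $Q_W$ is injective by Fact \ref{inj}(1). For any $W$ and $W'$, the act $Q_W$ embeds into $U\leq Q_{W'}$.

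Petals are cyclic, so each petal of $Q_W$ lies in some $A_i$. By (i) and (ii), $Q_W$ has exactly $\mu$ petals at $z_\mu$, and exactly $\lambda$ petals at every other fixed point. Thus $W$ is the set of cardinals below $\lambda$ which occur as the number of petals at a fixed point of $Q_W$. So the acts $Q_W$ are pairwise non-isomorphic.
\end{proof}

\begin{remark}
The number $2^{|\alpha|+\aleph_0}$ cannot be increased in general. Over the multiplicative monoid $\{0,1\}$, an act is determined by the number of fixed points with exactly $\mu$ petals, for each cardinal $\mu$. So there are at most $2^{|\alpha|+\aleph_0}$ acts of cardinality $\aleph_\alpha$ up to isomorphism.
\end{remark}

We can now answer \cite[4.2]{MR}.

\begin{cor}\label{bumby}
Any two mutually embeddable injective $S$-acts are isomorphic if and only if $S$ is a group.
\end{cor}
\begin{proof}
If $S$ is not a group, apply Theorem \ref{many} in any stability cardinal, for instance $2^{|S|+\aleph_0}$. If $S$ is a group, an embedding maps distinct orbits isomorphically onto distinct orbits. So mutually embeddable acts have equally many orbits of each isomorphism type, and hence they are isomorphic.
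\end{proof}

\end{document}
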